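\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}
\newcommand{\LV}{L^1_V}
\newcommand{\Lo}{\psi(-L_{|D})}
\newcommand{\INTFR}{\big((-\Delta)^{\beta/2}_{|D}\big)^{\alpha/2}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Good boundary measures for spectral non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

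\begin{document}
\maketitle

\begin{abstract}
We determine the boundary data for which the problem $\Lo u=f(x,u)$ in a bounded $C^{1,1}$ domain is solvable when $f$ is a monotone absorption. Bio\v{c}i\'c and Wagner gave a sufficient integrability condition for non-negative data. We prove that a Wiener-type test is necessary and sufficient for every finite signed boundary measure, with no growth, convexity or doubling condition on $f$. For product nonlinearities with a regular weight the test becomes one explicit integral. For superlinear ones with a weight depending on the distance to the boundary it becomes a Wolff potential. In the case of the interpolated fractional Laplacian with a superlinear power, this gives two critical exponents and a Bessel capacity criterion between them. We also find the sharp range of existence for sign-changing nonlinearities with bounded data.
\end{abstract}

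\section{Introduction}

This article is concerned with the solvability of the problem
\begin{align}\label{eq:problem}
\begin{cases}
\Lo u(x)=f(x,u(x)),&\text{in $D$},\\
\frac{u}{P\sigma}=\zeta,&\text{on $\partial D$},
\end{cases}
\end{align}
where $D\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$ domain. The operator is a Bernstein function $\psi$ of the generator of a killed subordinate Brownian motion, and $P$ is its Poisson kernel. The measure $\sigma$ is the surface measure, and $\zeta$ is a finite signed measure on $\partial D$. The model case is the interpolated fractional Laplacian $\INTFR$, with $\alpha,\beta\in(0,2)$.

Bio\v{c}i\'c and Wagner \cite{BW} developed the linear theory for \eqref{eq:problem}. For $f\le0$ with $f(x,0)=0$ and $|f(x,t)|\le q(x)\Lambda(|t|)$, and for $\zeta\ge0$, they proved in \cite[Theorem 8.4]{BW} that a solution exists if
\begin{align}\label{eq:BW}
\int_D q(x)\,\Lambda(P\zeta(x))\,V(\delta(x))\,dx<\infty .
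\end{align}
Here $\delta$ is the distance to $\partial D$ and $V$ is the renewal function. They obtained a converse for the model operator, power nonlinearities, and continuous data attained pointwise \cite[Theorem 8.7]{BW}. In general \eqref{eq:BW} is not necessary. Our aim is to replace it by a condition that is both necessary and sufficient.

\subsection*{State-of-the-art}

For $-\Delta u+u^p=0$, the attainable boundary measures in the supercritical range are those that vanish on sets of zero Bessel capacity. This is due to Le Gall, Dynkin and Kuznetsov, and Marcus and V\'eron; see \cite{MV} and the references there. Ancona and Marcus \cite{AM} extended such results to a class of more general absorptions, still for the Laplacian. Brezis and Ponce \cite{BP} studied the largest attainable measure below a given one.

For non-local operators, existence with singular boundary data was proved under integrability or subcriticality conditions in \cite{AD,Bio,BVW,NV}. Chen and V\'eron \cite{CV} obtained a capacity criterion for the fractional Laplacian with a measure in the interior.

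The closest general result is by Bogdan and Hansen \cite{BH}. For increasing $g$ and harmonic $h\ge0$ in a balayage space, they characterize the solvability of $u+Gg(\cdot,u)=h$. Their condition is that for each $\eta\in(0,1)$ there exists a set $A$ such that $G(\1_{A^c}g(\cdot,\eta h))<\infty$ and the balayage of $h$ on $A$ is a potential. We borrow the factor $\eta$ and the idea of an exceptional set from their work. We turn this abstract condition into a test at individual boundary points, and then remove both $\eta$ and the exceptional set. In their generality the size of $h$ matters: they give an example in which a datum is attainable but its large multiples are not.

The form of our series comes from Aikawa's criterion for minimal thinness \cite{Aik}, which Kim, Song and Vondra\v{c}ek \cite{KSV16} proved for subordinate killed Brownian motions. The energy estimate in Theorem \ref{t:wolff} is a variant of Wolff's inequality \cite{HW}.

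\subsection*{Main results}

We describe the results for $\Lo=\INTFR$. Except for Theorem \ref{t:frac}, they are proved for all operators considered in \cite{BW}.

\noindent\textbf{Absorption problems:} Theorem \ref{t:wiener} characterizes the solvability of \eqref{eq:problem} for every signed measure $\zeta$ and every non-increasing $f$ with $f(x,0)=0$. Its existence part does not need monotonicity and contains \cite[Theorem 8.4]{BW}.

Now let $f(x,t)=-q(x)\Lambda(|t|)\sgn t$, where $q$ satisfies a Harnack-type condition and $\Lambda$ is any continuous non-decreasing function with $\Lambda(0)=0$. By Theorem \ref{t:integral}, a non-zero $\zeta\ge0$ is attainable if and only if, with $h=P\zeta$,
\[
\int_D\min\Big\{1,\ \delta(x)^{\alpha\beta/2}\,\frac{q(x)\Lambda(h(x))}{h(x)}\Big\}\frac{\delta(x)^{\beta-\alpha\beta/2}}{|x-z|^{d+\beta-\alpha\beta/2}}\,dx<\infty\quad\text{for $\zeta$-a.e. }z .
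\]
The attainable measures form a vector space even when $\Lambda$ is not doubling (Corollary \ref{c:band}). Theorem \ref{t:wolff} reduces the test to a one-dimensional integral.

\noindent\textbf{Power nonlinearities:} For $f(x,t)=-\delta(x)^\theta|t|^{p}\sgn t$ put
\begin{align}\label{eq:exponents}
p_0=\frac{2d+\beta+2\theta}{2d+\beta-\alpha\beta},\qquad p^*=\frac{2+\beta+2\theta}{2+\beta-\alpha\beta}.
\end{align}
The exponent $p^*$ is the one found in \cite{BW}. For $p>1$, Theorem \ref{t:frac} shows that all measures are attainable if $p<p_0$, and only the zero measure is if $p\ge p^*$. In between, the attainable measures are exactly those that vanish on the null sets of an explicit Bessel capacity.

\noindent\textbf{Signed nonlinearities:} For $|f(x,t)|\le m\delta(x)^\theta|t|^p$ with $p\ge1$ and small $m$, existence for continuous data was proved in \cite[Theorem 8.9]{BW} when $p<p^*-1$. Theorem \ref{t:signed} gives the sharp range $p<p^*$, and its analogue for general $\Lambda$. For source terms with unbounded data we obtain only a necessary condition.

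\paragraph*{Organization of the article and notation.}
Section \ref{s:prelim} lists what we use from \cite{BW}. Sections \ref{s:pot} and \ref{s:boundary} contain the estimates of potentials, Section \ref{s:linear} two linear lemmas, and Section \ref{s:semi} the main results.

Sets and functions are Borel. Measures are finite and non-negative unless called signed. We write $\|\mu\|$ for the total mass, $\zeta_E$ for the restriction of $\zeta$ to $E$, and $\zeta^\pm$ for the Jordan parts. We put $\LV=L^1(D,V(\delta(x))dx)$ and $f_u(x)=f(x,u(x))$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constants.

\section{Preliminaries}\label{s:prelim}

As in \cite{BW}, $\phi$ and $\psi$ are complete Bernstein functions without drift that satisfy the weak scaling condition at infinity with both exponents in $(0,1)$, and $L=-\phi(-\Delta)$. Let $Y$ be the right-continuous strong Markov process obtained by killing the process generated by $L$ on leaving $D$ and subordinating it by $\psi$. The renewal function $V$ is continuous and increasing, and $V(r)\asymp\phi(r^{-2})^{-1/2}$ for small $r$. Put
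\begin{gather*}
\Phi(r)=\frac1{\psi(V(r)^{-2})},\qquad \omega(r)=\frac{\Phi(r)}{V(r)^2},\qquad H(r)=\frac{\Phi(r)}{rV(r)}=\frac{V(r)\omega(r)}{r},\\
k(r)=\frac{\Phi(r)}{r^d},\qquad N(r)=\frac{\omega(r)}{r^d},\qquad k(0)=\infty.
\end{gather*}
Since $\psi(t)/t$ is non-increasing, $\omega$ is non-increasing and $N$ is strictly decreasing. On bounded intervals all these functions are doubling. By weak scaling there is $\epsilon_0>0$ such that, for $r\le R$ in a bounded interval,
\begin{align}\label{eq:scaling}
\frac{V(R)}{V(r)}\gtrsim\Big(\frac Rr\Big)^{\epsilon_0},\quad \frac{H(r)}{H(R)}\gtrsim\Big(\frac Rr\Big)^{\epsilon_0},\quad k(R)\lesssim k(r),\quad \int_{B(0,r)}k(|y|)\,dy\lesssim\Phi(r).
\end{align}

\subsection*{Green and Poisson kernels}

We use the following facts.
\begin{enumerate}[label=(P\arabic*)]
\item The Green function $G$ of $Y$ is symmetric and continuous in the extended sense. For $a\ge0$ we have $Ga(x)=\ex_x\int_0^\infty a(Y_t)\,dt$. Moreover,
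\[
G(x,y)\asymp\Big(\frac{V(\delta(x))}{V(|x-y|)}\wedge1\Big)\Big(\frac{V(\delta(y))}{V(|x-y|)}\wedge1\Big)k(|x-y|).
\]
See \cite[Theorem 6.4]{KSV20} and \cite[Section 2, Lemma A.3]{BW}.
\item The limit $P(x,z)=\lim_{y\to z}G(x,y)/V(\delta(y))$ exists and is continuous on $D\times\partial D$. We have $P\sigma\asymp H(\delta)$, and $P\zeta\in C(D)\cap\LV$ for every signed measure $\zeta$. See \cite[Propositions 5.1, 5.2, Lemma 5.4]{BW}.
\item\label{P3} If $0\le F\in L^\infty_{loc}(D)\cap\LV$, then $\{Ga:|a|\le F\}$ is relatively compact in $C(D)$ for locally uniform convergence. This follows from \cite[Proposition 4.8]{BW}.
\end{enumerate}
A \emph{solution} of \eqref{eq:problem} means a weak-dual solution. By \cite[Corollary 7.3]{BW}, this is a function $u$ such that
\[
f_u\in\LV\qquad\text{and}\qquad u=Gf_u+P\zeta\quad\text{a.e. in }D.
\]

We combine the two kernels into one. Set $K(x,y)=G(x,y)/V(\delta(y))$ for $y\in D$, and $K(x,y)=P(x,y)$ for $y\in\partial D$. For a measure $\mu$ on $\overline D$ write $K\mu=\int K(\cdot,y)\mu(dy)$. Thus $P\zeta=K\zeta$ and $Ga=K(aV(\delta)dx)$. The function $K(x,\cdot)$ is continuous on $\overline D\setminus\{x\}$, and (P1) gives
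\begin{align}\label{eq:K}
K(x,y)\asymp\begin{cases}
k(|x-y|)/V(\delta(x)),&|x-y|<\delta(x)/2,\\
V(\delta(x))\,N(|x-y|),&|x-y|\ge\delta(x)/2.
\end{cases}
\end{align}
In particular $K(x,y)\gtrsim V(\delta(x))$.

Call $x,y\in D$ \emph{$\Gamma$-close} if $|x-y|\le\Gamma\min\{\delta(x),\delta(y)\}$. For such points, with constants depending on $\Gamma$,
\begin{align}\label{eq:harnack}
\delta(x)\asymp\delta(y),\qquad P(x,z)\asymp P(y,z),\quad z\in\partial D.
\end{align}

\subsection*{Whitney cubes and capacity}

Let $\nn$ be the inner unit normal. Fix $r_D\in(0,1]$ such that $\delta(z+t\nn(z))=t$ for $z\in\partial D$ and $t\le r_D$. We have $\sigma(B(z,r))\asymp r^{d-1}$ for $z\in\partial D$ and $r\le\diam D$. Also
\begin{align}\label{eq:geom}
|\{y\in D\cap B(x,r):\delta(y)\le t\}|\lesssim t\,r^{d-1},\qquad x\in\R^d,\quad r,t>0.
\end{align}
Let $\QQ$ be a partition of $D$ into half-open dyadic cubes $Q$, with centres $x_Q$ and diameters $\ell_Q$, such that $8\ell_Q\le\dist(Q,D^c)\lesssim\ell_Q$. For $A\subset Q$ define
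\[
\Capa(A)=\inf\Big\{\|\nu\|:\ \nu\text{ is a measure on $D$ and }\int k(|x-y|)\,\nu(dy)\ge1\text{ for all }x\in A\Big\}.
\]
This set function is monotone and subadditive, and
\begin{align}\label{eq:cap}
\frac{|A|}{\Phi(\ell_Q)}\lesssim\Capa(A)\lesssim\frac{|Q|}{\Phi(\ell_Q)}.
\end{align}
For the lower bound, integrate the defining inequality over $A$ and use \eqref{eq:scaling}. For the upper bound, use a point mass at $x_Q$.

The nearest-point projection onto $\overline Q$ does not increase distances to points of $Q$. Projecting an almost optimal $\nu$ and using \eqref{eq:scaling} and \eqref{eq:K}, we get a measure $\mu_A$ on $\overline Q$ with
\begin{align}\label{eq:muA}
K\mu_A\ge1\ \text{ on }A,\qquad \|\mu_A\|\lesssim V(\ell_Q)\big(\Capa(A)+|Q|\big).
\end{align}

\section{Green and Poisson potentials}\label{s:pot}

Write $D_t=\{x\in D:t<\delta(x)\le2t\}$.

\begin{lem}\label{l:strip}
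\begin{enumerate}[label=(\alph*)]
\item For $t\le\diam D$ we have $G\1_{D_t}\lesssim tV(t)H(\delta)\min\{1,\delta/t\}$.
\item Let $\nu$ be a measure on $\partial D$ and $\mu$ a measure on $\overline D$. If $P\nu\le K\mu$ a.e., then $\|\nu\|\le C\mu(\partial D)$, where $C$ does not depend on $\nu$ or $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in\overline D$ and $s=\max\{t,\delta(y)\}$. We claim that
\begin{align}\label{eq:strip}
\int_{D_t}K(x,y)\,dx\lesssim tV(t)\,\frac{\omega(s)}{s}.
\end{align}
Points $x\in D_t$ with $|x-y|<\delta(x)/2$ exist only if $s\asymp t$. They contribute at most $C\Phi(t)/V(t)=CV(t)\omega(t)$. The other points satisfy $|x-y|\ge s/3$. By \eqref{eq:K} and \eqref{eq:geom} they contribute at most
\[
CV(t)\sum_{j\ge0}t(2^js)^{d-1}N(2^js)\lesssim tV(t)\,\omega(s)/s.
\]
This proves \eqref{eq:strip}. Multiplying it by $V(\delta(y))$ and using $\omega(s)\le\omega(\delta(y))$ gives (a).

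For (b), put $e_t(y)=(tH(t))^{-1}\int_{D_t}K(x,y)\,dx$. By \eqref{eq:strip}, $e_t(y)\lesssim t/s$. So $e_t$ is uniformly bounded and tends to $0$ in $D$ as $t\to0$. For $y\in\partial D$ and small $t$, integration over $B(y+\frac32t\nn(y),t/2)\subset D_t$ gives $e_t(y)\gtrsim1$. Now let $t\to0$ in $\int e_t\,d\nu\le\int e_t\,d\mu$.
\end{proof}

The next lemma says that a positive harmonic function exceeds any fixed multiple of its value at a nearby point. This is false for the Laplacian, and it is the reason why we need no doubling condition on the nonlinearity.

\begin{lem}\label{l:growth}
Let $M>1$, let $\zeta\ne0$ be a measure on $\partial D$, and let $h=P\zeta$. There is $\Gamma=\Gamma(M)$ such that to all but finitely many $Q\in\QQ$ we can assign $Q'\in\QQ$ for which $x_Q$ and $x_{Q'}$ are $\Gamma$-close and
\[
\inf_{Q'}h\ge M\sup_Qh.
\]
Each $Q'$ is assigned to a bounded number of cubes.
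\end{lem}

\begin{proof}
The last claim follows from closeness. By \eqref{eq:harnack} it is enough to find, for every $M$ and every $x$ with $t=\delta(x)$ small, a point $y$ that is $\Gamma(M)$-close to $x$ and satisfies $h(y)\ge Mh(x)$. We choose $R>1>\kappa$ below and assume $Rt\le r_D$. The implicit constants do not depend on $R$ or $\kappa$.

Suppose first that $\partial D\setminus B(x,Rt)$ contributes at least half of $h(x)$. Let $x^*\in\partial D$ be nearest to $x$, and put $y=x^*+Rt\,\nn(x^*)$. For $w\notin B(x,Rt)$ we have $|y-w|\le3|x-w|$. By \eqref{eq:K} and \eqref{eq:scaling},
\[
h(y)\gtrsim\frac{V(Rt)}{V(t)}\,h(x)\gtrsim R^{\epsilon_0}h(x).
\]
Fix $R$ so large that this gives $h(y)\ge Mh(x)$.

In the remaining case, $h(x)\lesssim H(t)t^{1-d}\zeta(B(x,Rt))$. Cover $\partial D\cap B(x,Rt)$ by at most $C(R/\kappa)^{d-1}$ balls of radius $\kappa t$ centred in this set. One of them, $B(w,\kappa t)$, has measure at least $c(\kappa/R)^{d-1}\zeta(B(x,Rt))$. For $y=w+\kappa t\,\nn(w)$ we get
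\[
h(y)\gtrsim H(\kappa t)(\kappa t)^{1-d}\zeta(B(w,\kappa t))\gtrsim R^{1-d}\,\frac{H(\kappa t)}{H(t)}\,h(x)\gtrsim R^{1-d}\kappa^{-\epsilon_0}h(x).
\]
Now fix $\kappa$ small. In both cases $x$ and $y$ are $(2R/\kappa)$-close.
\end{proof}

\section{Boundary behaviour of potential integrals}\label{s:boundary}

In classical potential theory, the following result would come from the Fatou--Na\"im--Doob theorem combined with Aikawa's criterion. We prove it by a covering argument that uses only \eqref{eq:K}.

\begin{prop}\label{p:thin}
Let $\zeta\ne0$ be a measure on $\partial D$, and let $\mu$ be a measure on $\overline D$ that is singular with respect to $\zeta$. Put $A=\{x\in D:K\mu(x)>P\zeta(x)\}$. Then
\[
\sum_{Q\in\QQ}\Capa(A\cap Q)\,V(\ell_Q)\,P(x_Q,z)<\infty\quad\text{for $\zeta$-a.e. }z.
\]
\end{prop}

\begin{proof}
Both $\mu$ and the Lebesgue measure are singular with respect to $\zeta$. By the differentiation theorem for Radon measures \cite[Chapter 2]{Mat},
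\begin{align}\label{eq:diff}
\lim_{r\to0}\frac{\mu(B(z,r))+r^d}{\zeta(B(z,r))}=0\quad\text{for $\zeta$-a.e. }z.
\end{align}
By Egorov's theorem, $\zeta$ is carried by countably many compact sets on which the limit is uniform. Fix such a set $E$ with $\zeta(E)>0$. Put
\[
h=P\zeta,\qquad h_E=P\zeta_E,\qquad \rho(x)=\dist(x,E)\ge\delta(x),\qquad T(x)=\int_EN(|x-w|)\,\zeta(dw).
\]
Then $h\ge h_E\asymp V(\delta)T$. By Tonelli's theorem it suffices to show that
\begin{align}\label{eq:goal}
\sum_Q\Capa(A\cap Q)\,V(\ell_Q)\,h_E(x_Q)<\infty.
\end{align}
By \eqref{eq:cap},
\begin{align}\label{eq:full}
\Capa(Q)\,V(\ell_Q)\,h_E(x_Q)\lesssim\frac{|Q|}{\omega(\ell_Q)}\,T(y),\qquad y\in Q.
\end{align}
Write $K\mu(x)=K_1(x)+K_2(x)+K_3(x)$, where the three terms are the integrals over
\[
|x-y|<\tfrac12\delta(x),\qquad \tfrac12\delta(x)\le|x-y|<\tfrac12\rho(x),\qquad |x-y|\ge\tfrac12\rho(x).
\]

\textit{Step 1: the term $K_3$.} Let $z\in E$ satisfy $|x-z|=\rho(x)=:\rho$, and put $\chi(y)=N(\rho+|y-z|)$. If $|x-y|\ge\rho/2$, then $\rho+|y-z|\le5|x-y|$. Also $|x-w|\le\rho+|w-z|$ for all $w$. Hence
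\[
K_3(x)\lesssim V(\delta(x))\int\chi\,d\mu,\qquad h(x)\gtrsim V(\delta(x))\int\chi\,d\zeta.
\]
Given $\varepsilon>0$, choose $r_0$ such that the quotient in \eqref{eq:diff} is at most $\varepsilon$ on $E$ for $r\le r_0$. For $s>N(r_0)$, the set $\{\chi>s\}$ is empty or a ball about $z$ of radius less than $r_0$. Therefore
\[
\int\chi\,d\mu\le\varepsilon\int\chi\,d\zeta+N(r_0)\|\mu\|.
\]
Moreover, $\int\chi\,d\zeta\ge N(2\rho)\zeta(B(z,\rho))\gtrsim\rho^{-d}\zeta(B(z,\rho))$. This tends to infinity as $\rho\to0$, uniformly in $z\in E$. So there is $\rho_0>0$ such that $K_3\le h/3$ on $\{\rho\le\rho_0\}$.

On $\{\rho>\rho_0\}$ the function $T$ is bounded, and $1/\omega(\ell_Q)$ is bounded on $\QQ$. By \eqref{eq:full}, the cubes that meet this set contribute a finite amount to \eqref{eq:goal}. For all other cubes,
\[
A\cap Q\subset\{K_1>h/3\}\cup\{K_2>h/3\}.
\]

\textit{Step 2: the term $K_1$.} The sets $Q^*=\bigcup_{x\in Q}B(x,\delta(x)/2)$ have bounded overlap. If $x\in Q$ and $K_1(x)>h(x)/3$, then
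\[
\int_{Q^*}k(|x-y|)\,\mu(dy)\gtrsim V(\ell_Q)h(x_Q).
\]
By the definition of capacity and $h_E\le h$,
\[
\sum_Q\Capa(Q\cap\{K_1>h/3\})\,V(\ell_Q)\,h_E(x_Q)\lesssim\sum_Q\mu(Q^*)\lesssim\|\mu\|.
\]

\textit{Step 3: the term $K_2$.} Suppose that $Q$ contains a point $y_Q$ with $K_2(y_Q)>h(y_Q)/3$. Splitting $K_2$ into dyadic annuli gives
\[
T(y_Q)\lesssim\sum_{j}N(r_j)\,\mu(B(y_Q,r_j)),\qquad r_j=\min\{2^j\delta(y_Q),\rho(y_Q)/2\},
\]
where the sum is over $j\ge0$ with $2^j\delta(y_Q)<\rho(y_Q)$. Hence there are $j\ge0$ and a ball $B_Q=B(y_Q,r_Q)$ with
\begin{align}\label{eq:ball}
2^{j-1}\delta(y_Q)\le r_Q\le\tfrac12\rho(y_Q),\qquad T(y_Q)\lesssim2^{j/2}N(r_Q)\,\mu(B_Q).
\end{align}
Fix such a choice for each of these cubes, and let $\QQ_j$ consist of those with index $j$.

By Vitali's lemma there is $\QQ_j'\subset\QQ_j$ such that the balls $B_{Q'}$, $Q'\in\QQ_j'$, are disjoint, and each $B_Q$, $Q\in\QQ_j$, meets some $B_{Q'}$ with $r_Q\le2r_{Q'}$. Attach $Q$ to one such $Q'$. Then $|y_Q-y_{Q'}|\le\frac12(\rho(y_Q)+\rho(y_{Q'}))$. Since $\rho$ is $1$-Lipschitz, this implies $|y_Q-y_{Q'}|\le2\rho(y_Q)$. So $|y_{Q'}-w|\le3|y_Q-w|$ for $w\in E$, and thus $T(y_Q)\lesssim T(y_{Q'})$.

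Also $\ell_Q\le r_{Q'}$ and $Q\subset B(y_{Q'},4r_{Q'})\cap\{\delta\le C2^{-j}r_{Q'}\}$. By \eqref{eq:geom}, the monotonicity of $\omega$, and \eqref{eq:ball},
\[
\sum_{Q\text{ attached to }Q'}\frac{|Q|}{\omega(\ell_Q)}\,T(y_Q)\lesssim\frac{2^{-j}r_{Q'}^d}{\omega(r_{Q'})}\,T(y_{Q'})=\frac{2^{-j}\,T(y_{Q'})}{N(r_{Q'})}\lesssim2^{-j/2}\mu(B_{Q'}).
\]
Sum over $Q'\in\QQ_j'$ and then over $j$. By \eqref{eq:full}, the cubes of this step contribute at most $C\|\mu\|$ to \eqref{eq:goal}.
\end{proof}

\section{Linear Dirichlet problem for $\Lo$}\label{s:linear}

The two lemmas below are standard in potential theory. We include proofs in the form we need.

\begin{lem}[Domination principle]\label{l:dom}
Let $a\ge0$ and let $\mu$ be a measure on $\overline D$. If $Ga\le K\mu$ a.e. on $\{a>0\}$, then $Ga\le K\mu$ in $D$.
\end{lem}

\begin{proof}
Let $\tau$ be the first entry time of $Y$ into a compact set $E\subset D$. Functions of $Y_\tau$ are taken to be $0$ if $\tau=\infty$. By the strong Markov property, $\ex_xGb(Y_\tau)\le Gb(x)$ for $b\ge0$, with equality if $b$ vanishes off $E$.

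Take for $b$ the normalized indicators of balls shrinking to $y$. Fatou's lemma gives $\ex_xK(Y_\tau,y)\le K(x,y)$ for $y\in D$, and a second use of it extends this to $y\in\partial D$. If $E\subset\{a>0,\ Ga\le K\mu\}$, then
\[
G(a\1_E)(x)=\ex_xG(a\1_E)(Y_\tau)\le\ex_xK\mu(Y_\tau)\le K\mu(x).
\]
An increasing sequence of such sets $E$ exhausts $\{a>0\}$ up to a null set.
\end{proof}

\begin{lem}\label{l:schr}
Let $W\ge0$ be bounded with compact support in $D$. For every signed measure $\zeta$ on $\partial D$, the equation $v+G(Wv)=P\zeta$ has a unique solution $v\in C(D)$. If $\zeta\ge0$, then $v\ge0$.
\end{lem}

\begin{proof}
Let $v$ be a solution with $\zeta\ge0$. Then $G(Wv^+)\le P\zeta+G(Wv^-)$ on $\{v>0\}$. By Lemma \ref{l:dom} this holds everywhere, so $v\ge0$. The case $\zeta=0$ gives uniqueness. By \ref{P3}, the map $v\mapsto G(Wv)$ is compact on $C(\operatorname{supp}W)$. The Fredholm alternative gives a solution on $\operatorname{supp}W$, and the equation extends it to $D$.
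\end{proof}

\section{The semilinear problem}\label{s:semi}

From now on, $f:D\times\R\to\R$ is continuous in the second variable and bounded on compact sets. This holds under assumption (\textbf F) of \cite{BW}. We will use the following observation:
\begin{align}\label{eq:schauder}
\text{if }\sup_t|f(\cdot,t)|\in L^\infty_{loc}(D)\cap\LV,\text{ then \eqref{eq:problem} has a continuous solution.}
\end{align}
Indeed, by \ref{P3} and dominated convergence, $u\mapsto P\zeta+Gf_u$ is a continuous self-map of $C(D)$ with relatively compact range. So Schauder's theorem applies.

\subsection{Existence results: the Wiener test}

A \emph{profile} is a function $g:D\times[0,\infty)\to[0,\infty)$ that is bounded on compact sets, non-decreasing in the second variable, and satisfies $g(x,0)=0$. For a measure $\zeta\ne0$ on $\partial D$, $h=P\zeta$ and $\eta\in(0,1)$, put
\begin{align*}
\gamma_\eta(Q)&=\inf_{A\subset Q}\Big\{\Capa(A)+\int_{Q\setminus A}\frac{g(x,\eta h(x))}{h(x)}\,dx\Big\},\\
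\Sigma_\eta(z)&=\sum_{Q\in\QQ}\gamma_\eta(Q)\,V(\ell_Q)\,P(x_Q,z).
\end{align*}
We consider two conditions on the pair $(g,\zeta)$. Both are taken to hold when $\zeta=0$.
\begin{itemize}
\item[(\textbf W)] For every $\eta\in(0,1)$ we have $\Sigma_\eta(z)<\infty$ for $\zeta$-a.e. $z$.
\item[(\textbf S)] For every $\varepsilon>0$ there is a measure $\mu$ on $\overline D$ such that $\mu(\partial D)\le\varepsilon$ and $g\big(\cdot,(P\zeta-K\mu)^+\big)\in\LV$.
\end{itemize}
Condition (\textbf W) is the test we are after, and (\textbf S) is auxiliary. Condition \eqref{eq:BW} gives (\textbf S) with $\mu=0$.

\begin{thm}\label{t:wiener}
Let $\zeta$ be a signed measure on $\partial D$, and let $g_+,g_-$ be profiles.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $0\le\mp f(x,\pm t)\le g_\pm(x,t)$ for $t\ge0$. If each of the pairs $(g_\pm,\zeta^\pm)$ satisfies \textup{(\textbf W)} or \textup{(\textbf S)}, then \eqref{eq:problem} has a continuous solution $u$ with $-P\zeta^-\le u\le P\zeta^+$.
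\item Suppose that $|f(x,\pm t)|\ge g_\pm(x,t)$ for $t\ge0$. If \eqref{eq:problem} has a solution, then both pairs $(g_\pm,\zeta^\pm)$ satisfy \textup{(\textbf W)} and \textup{(\textbf S)}.
\item Suppose that $f$ is non-increasing in the second variable and $f(x,0)=0$. Put $g_\pm(x,t)=|f(x,\pm t)|$. Then \eqref{eq:problem} has a solution if and only if both pairs $(g_\pm,\zeta^\pm)$ satisfy \textup{(\textbf W)}. The solution is unique.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: \textup{(\textbf W)} implies \textup{(\textbf S)}.} Let $\zeta\ge0$, $\zeta\ne0$, and $h=P\zeta$. Fix $\eta$ and $M$, and put $E=\{\Sigma_\eta\le M\}$ and $h_E=P\zeta_E$. Choose $A_Q\subset Q$ attaining the infimum in $\gamma_\eta(Q)$ up to an error $|Q|$. Since $h\in\LV$,
\begin{align}\label{eq:sumE}
\sum_Q\big(\gamma_\eta(Q)+|Q|\big)V(\ell_Q)h_E(x_Q)\le M\|\zeta\|+C\|h\|_{\LV}<\infty.
\end{align}
By \eqref{eq:muA}, the measure $\mu_0=\sum_Q(\sup_Qh_E)\,\mu_{A_Q}$ is finite and carried by $D$. It satisfies $K\mu_0\ge h_E$ on $A=\bigcup_QA_Q$. Put
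\[
\mu=\mu_0+(1-\eta)\zeta+2\zeta_{\partial D\setminus E}.
\]
Then $h-K\mu\le\eta h$. If $h(x)>K\mu(x)$, then $x\notin A$ and $h(x)<2h_E(x)$. Hence
\[
\int_Dg\big(x,(h-K\mu)^+\big)V(\delta)\,dx\le2\sum_Q\int_{Q\setminus A_Q}\frac{g(x,\eta h)}{h}\,h_E\,V(\delta)\,dx,
\]
which is finite by \eqref{eq:sumE}. Finally, $\mu(\partial D)=(1-\eta)\|\zeta\|+2\zeta(\Sigma_\eta>M)$. This is small if we first take $\eta$ close to $1$ and then $M$ large.

\textit{Step 2: approximation in (a).} Define
\[
f_n(x,t)=\1_{\{\delta(x)>1/n\}}\,\sgn f(x,t)\,\min\{|f(x,t)|,\ n|t|,\ n\}.
\]
By \eqref{eq:schauder} there is $u_n\in C(D)$ with $u_n=P\zeta+Gf_n(\cdot,u_n)$. Write $f_n(\cdot,u_n)=-W_nu_n$, where $0\le W_n\le n\1_{\{\delta>1/n\}}$. Put $a_n=W_nu_n^+$ and $b_n=W_nu_n^-$.

Let $v_n,w_n\ge0$ be given by Lemma \ref{l:schr} for $W_n$ and the data $\zeta^+,\zeta^-$. By uniqueness, $u_n=v_n-w_n$. Thus $u_n^+\le v_n$ and $u_n^-\le w_n$, which yields
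\begin{align}\label{eq:kato}
u_n^++Ga_n\le P\zeta^+,\qquad u_n^-+Gb_n\le P\zeta^-.
\end{align}
So $a_n$ and $b_n$ are locally uniformly bounded. They are also bounded in $\LV$, because $K(x,y)\gtrsim V(\delta(x))$.

Along a subsequence, $a_nV(\delta)dx\to\mu_a$ and $b_nV(\delta)dx\to\mu_b$ weakly on $\overline D$. The function $K(x,\cdot)$ is continuous away from $x$ and integrable near $x$, where the densities are uniformly bounded. Hence $Ga_n\to K\mu_a$ and $Gb_n\to K\mu_b$ pointwise. Therefore $u_n$ converges pointwise to a function $u$ with $-P\zeta^-\le u\le P\zeta^+$.

It follows that $a_n\to(f_u)^-$ and $b_n\to(f_u)^+$, pointwise and locally boundedly. This identifies $\mu_a$ and $\mu_b$ inside $D$. Denote their restrictions to $\partial D$ by $\nu_a$ and $\nu_b$. We obtain $f_u\in\LV$ and
\[
u=P\zeta+Gf_u-P\nu_a+P\nu_b.
\]

\textit{Step 3: no mass is lost at the boundary.} By Step 1, $(g_+,\zeta^+)$ satisfies (\textbf S). Given $\varepsilon$, take the corresponding $\mu$ and put $F=g_+(\cdot,(P\zeta^+-K\mu)^+)\in\LV$.

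Since $a_n\le g_+(\cdot,u_n^+)$, on $\{a_n>F\}$ we have $u_n^+>P\zeta^+-K\mu$. By \eqref{eq:kato}, $Ga_n\le K\mu$ on this set. Lemma \ref{l:dom}, applied to $a_n\1_{\{a_n>F\}}$, gives $Ga_n\le K\mu+GF$ in $D$. In the limit,
\[
P\nu_a\le K\big(\mu+FV(\delta)dx\big).
\]
Lemma \ref{l:strip}(b) shows that $\|\nu_a\|\le C\varepsilon$. Hence $\nu_a=0$, and in the same way $\nu_b=0$. So $u$ is a solution. It is continuous by \ref{P3}, which proves (a).

\textit{Step 4: proof of (b).} By symmetry and Step 1, it is enough to prove (\textbf W) for $(g_+,\zeta^+)$ when $\zeta^+\ne0$. Let $u$ be a solution, $h=P\zeta^+$, and $\mu=\zeta^-+|f_u|V(\delta)dx$. Then $\mu$ is singular with respect to $\zeta^+$, and $u\ge h-K\mu$ a.e.

Put $A=\{K\mu>(1-\eta)h\}$. Almost everywhere outside $A$ we have $u\ge\eta h$, and so $g_+(\cdot,\eta h)\le|f_u|$. Thus
\[
\gamma_\eta(Q)\le\Capa(A\cap Q)+\int_Q\frac{|f_u|}{h}\,dx.
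\]
The series formed from the first term converges $\zeta^+$-a.e. by Proposition \ref{p:thin}, applied to $\mu/(1-\eta)$. The series formed from the second term has $\zeta^+$-integral at most $C\|f_u\|_{\LV}$, by \eqref{eq:harnack}.

\textit{Step 5: proof of (c).} Only uniqueness remains. Let $u,v$ be solutions and $a=f_u-f_v$. On $\{a>0\}$ we have $u<v$, so $Ga^+\le Ga^-$ a.e. there. By Lemma \ref{l:dom}, $u-v=Ga\le0$ a.e. in $D$. Exchanging $u$ and $v$ completes the proof.
\end{proof}

\subsection{Explicit criteria}

For the rest of the article, $\Lambda:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing with $\Lambda(0)=0$. The weight $q:D\to(0,\infty)$ satisfies:
\begin{itemize}
\item[(\textbf Q)] For every $\Gamma$ there is $C_\Gamma$ such that $q(x)\le C_\Gamma\, q(y)$ whenever $x$ and $y$ are $\Gamma$-close.
\end{itemize}
We call a signed measure $\zeta$ \emph{good} if \eqref{eq:problem} has a solution for $f(x,t)=-q(x)\Lambda(|t|)\sgn t$. By Theorem \ref{t:wiener}, $\zeta$ is good if and only if $\zeta^+$ and $\zeta^-$ are good. For $\zeta\ge0$, being good is equivalent to each of (\textbf W) and (\textbf S) with $g=q\Lambda$.

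For a measure $\zeta\ne0$, $h=P\zeta$ and $c>0$, put
\[
\II_c\zeta(z)=\int_D\min\Big\{\frac{q(x)\Lambda(c\,h(x))}{h(x)},\ \frac1{\Phi(\delta(x))}\Big\}V(\delta(x))\,P(x,z)\,dx.
\]

\begin{thm}\label{t:integral}
Let $\zeta\ne0$ be a measure on $\partial D$. The set $E_\zeta=\{z:\II_c\zeta(z)<\infty\}$ does not depend on $c$, and neither does the property $q\Lambda(cP\zeta)\in\LV$. The measure $\zeta$ is good if and only if
\[
\II_1\zeta(z)<\infty\quad\text{for $\zeta$-a.e. }z.
\]
\end{thm}

\begin{proof}
Let $M>1$, and let $Q\mapsto Q'$ be given by Lemma \ref{l:growth}. For $x\in Q$ and $y\in Q'$ we have $\Lambda(Mc\,h(x))\le\Lambda(c\,h(y))$. The values of $q$, $h$, $\delta$ and $P(\cdot,z)$ at $x$ and $y$ are comparable, and $|Q|\asymp|Q'|$. So the part of $\II_{Mc}\zeta(z)$ coming from $Q$ is at most a constant times the part of $\II_c\zeta(z)$ coming from $Q'$. Summing over $Q$ shows that $\II_c\zeta(z)<\infty$ implies $\II_{Mc}\zeta(z)<\infty$. The same argument applies to $\int q\Lambda(ch)V(\delta)\,dx$.

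Let $C_0$ be such that $\sup_Qh\le C_0\inf_Qh$ for all $Q$. Then
\[
\int_Q\min\Big\{\frac{q\Lambda(\eta h/C_0)}{h},\frac1{\Phi(\delta)}\Big\}dx\lesssim\gamma_\eta(Q)\lesssim\int_Q\min\Big\{\frac{q\Lambda(C_0\eta h)}{h},\frac1{\Phi(\delta)}\Big\}dx.
\]
For the upper bound, take $A=Q$ or $A=\emptyset$ and use \eqref{eq:cap}. For the lower bound, note that $A$ or $Q\setminus A$ has measure at least $|Q|/2$, and use \eqref{eq:cap} in the first case.

Hence $\II_{\eta/C_0}\zeta\lesssim\Sigma_\eta\lesssim\II_{C_0\eta}\zeta$. So $\{\Sigma_\eta<\infty\}=E_\zeta$ for every $\eta$, and Theorem \ref{t:wiener}(c) applies.
\end{proof}

\begin{cor}\label{c:band}
Let $\zeta\ne0$ be a measure on $\partial D$. A measure $\nu\ll\zeta$ is good if and only if it is carried by $E_\zeta$. In particular, the restriction of $\zeta$ to $E_\zeta$ is the largest good measure below $\zeta$. The good signed measures form a vector space.
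\end{cor}

\begin{proof}
By Theorem \ref{t:integral}, positive multiples of good measures are good. Condition (\textbf S) passes to smaller measures. It also passes to finite increasing limits $\zeta_n\uparrow\zeta$: add $\zeta-\zeta_n$ to the measure $\mu$ chosen for $\zeta_n$. Therefore every measure that is absolutely continuous with respect to a good measure is good.

The measure $\nu$ is equivalent to $\zeta_E$ for some set $E$. So we may assume that $\nu=\zeta_E\ne0$. Put $A=\{P\zeta_{\partial D\setminus E}>P\zeta_E\}$. By Proposition \ref{p:thin} and \eqref{eq:cap},
\[
\int_A\frac{V(\delta(x))}{\Phi(\delta(x))}\,P(x,z)\,dx<\infty\quad\text{for $\zeta$-a.e. }z\in E.
\]
Outside $A$ we have $P\zeta_E\le P\zeta\le2P\zeta_E$. Since the constant $c$ does not matter, for $\zeta$-a.e. $z\in E$ the integrals $\II_1\zeta(z)$ and $\II_1\zeta_E(z)$ are finite together. Theorem \ref{t:integral} gives the first claim.

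If $\zeta_1,\zeta_2\ge0$ are good and $\zeta=\zeta_1+\zeta_2$, then both are carried by $E_\zeta$. So $\zeta$ is good. For signed measures, apply this to the total variations.
\end{proof}

From now on let $q=q_0(\delta)$, where $q_0>0$ satisfies $q_0(s)\asymp q_0(t)$ for $s\le t\le2s$. Then (\textbf Q) holds. Put $t_j=2^{-j}r_D$ and $z_j=z+t_j\nn(z)$, and consider the condition
\begin{align}\label{eq:J}
\int_0^1q_0(t)\,\Lambda(H(t))\,V(t)\,dt<\infty.
\end{align}
By \eqref{eq:scaling}, for each $M$ there is $i$ with $H(t_{j+i})\ge MH(t_j)$ for all $j\ge0$. Hence \eqref{eq:J} is equivalent to
\begin{align}\label{eq:Jc}
\sum_{j\ge0}q_0(t_j)\,\Lambda(cH(t_j))\,t_jV(t_j)<\infty\quad\text{for one, and then for every, }c>0.
\end{align}

\begin{thm}\label{t:wolff}
\begin{enumerate}[label=(\alph*)]
\item A non-zero $\zeta\in L^1(\partial D)$ is good if and only if \eqref{eq:J} holds.
\item Suppose that $\lambda(s)=\Lambda(s)/s$ is non-decreasing, and put $\lambda(0)=0$. For a measure $\zeta$ on $\partial D$ let
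\[
\WW\zeta(z)=\int_0^1q_0(t)\,\Phi(t)\,\lambda\Big(H(t)\,\frac{\zeta(B(z,t))}{t^{d-1}}\Big)\frac{dt}{t}.
\]
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\zeta$ is good;
\item $\WW\zeta(z)<\infty$ for $\zeta$-a.e. $z$;
\item $\zeta$ is the limit of an increasing sequence of measures that satisfy \eqref{eq:BW}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\zeta\ge0$ be non-zero, $h=P\zeta$, and $z\in E_\zeta$. The balls $B(z_j,t_j/4)$ are disjoint. On the $j$-th one, $h\asymp h(z_j)$ and $V(\delta)P(\cdot,z)\asymp\Phi(t_j)t_j^{-d}$. Restricting $\II_{Cc}\zeta(z)$ to these balls shows that $\sum_j\min\{1,A_j\}<\infty$, where $A_j$ is the general term below. Hence
\begin{align}\label{eq:ray}
\sum_{j\ge0}q_0(t_j)\,\Phi(t_j)\,\frac{\Lambda(c\,h(z_j))}{h(z_j)}<\infty\quad\text{for every }c>0.
\end{align}
Also, by \eqref{eq:K} and a splitting into dyadic annuli,
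\begin{align}\label{eq:hz}
H(t_j)\,\frac{\zeta(B(z,t_j))}{t_j^{d-1}}\lesssim h(z_j)\lesssim H(t_j)\sum_{i\ge0}2^{-i}\,\frac{\zeta(B(z,2^it_j))}{(2^it_j)^{d-1}}.
\end{align}

(a) We may assume that $\zeta\ge0$. At $\zeta$-a.e. $z$ the derivative of $\zeta$ with respect to $\sigma$ is positive and finite. There \eqref{eq:hz} gives $h(z_j)\asymp H(t_j)$, with constants depending on $z$. If $\zeta$ is good, then \eqref{eq:ray} and $\Phi(t)/H(t)=tV(t)$ give \eqref{eq:Jc}. Conversely, \eqref{eq:Jc} and \eqref{eq:geom} give $q\Lambda(P\sigma)\in\LV$. So $\sigma$ is good, and Corollary \ref{c:band} applies.

(b) Put $\Theta_\zeta(z,t)=H(t)t^{1-d}\zeta(B(z,t))$. By \eqref{eq:hz}, $\Theta_\zeta(z,t)\le c\,h(z_j)$ for $t_{j+1}\le t\le t_j$ if $c$ is large. Since $\lambda$ is non-decreasing, \eqref{eq:ray} shows that (i) implies (ii). That (iii) implies (i) follows from (\textbf S) with $\mu=\zeta-\zeta_n$, where $\zeta_n$ is the given sequence.

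Assume (ii), and let $\nu$ be the restriction of $\zeta$ to $\{\WW\zeta\le n\}$. These restrictions increase to $\zeta$, and $\int\WW\nu\,d\nu\le n\|\zeta\|$. By Theorem \ref{t:integral}, it remains to show that $q\Lambda(cP\nu)\in\LV$ for some $c>0$.

The function $\widetilde\Lambda(s)=\int_0^s\lambda$ is convex, and $\Lambda(s/2)\le\widetilde\Lambda(s)\le\Lambda(s)$. Fix $t\le r_D$ and a grid of half-open cubes of diameter $t/2$. Let $I$ run over those that meet $\partial D$, and let $c_I$ be their centres. Put
\[
m_I=H(t)t^{1-d}\nu(I),\qquad \pi_I(x)=t^d(t+|x-c_I|)^{-d}.
\]
For $x\in D_t$, \eqref{eq:K} and the monotonicity of $\omega$ give $P\nu(x)\lesssim\sum_I\pi_I(x)m_I$. For $r\ge t$, at most $C(r/t)^{d-1}$ of the cubes $I$ meet $B(x,r)$. So $\sum_I\pi_I(x)\lesssim1$. By \eqref{eq:geom}, $\int_{D_t}\pi_I\,dx\lesssim t^d$.

Jensen's inequality for $\widetilde\Lambda$ now gives $\Lambda(cP\nu)\lesssim\sum_I\pi_I\Lambda(m_I)$ on $D_t$, for a small $c$ independent of $t$. Since $I\subset B(z,t)$ for $z\in I$,
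\[
\int_{D_t}\Lambda(cP\nu)\,dx\lesssim t^d\sum_Im_I\lambda(m_I)\le tH(t)\int\lambda(\Theta_\nu(z,t))\,\nu(dz).
\]
Multiply by $q_0(t)V(t)/t$ and integrate over $t\in(0,r_D)$. Using $V(t)H(t)=\Phi(t)/t$, we get
\[
\int_{\{\delta\le r_D\}}q\,\Lambda(cP\nu)\,V(\delta)\,dx\lesssim\int\WW\nu\,d\nu<\infty.\qedhere
\]
\end{proof}

For bounded data, \eqref{eq:J} is also the exact threshold when $f$ has no sign.

\begin{thm}\label{t:signed}
Consider \eqref{eq:problem} with $mf$ in place of $f$, where $m>0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $|f(x,t)|\le q(x)\Lambda(|t|)$ and that \eqref{eq:J} holds. For every $\zeta\in L^\infty(\partial D)$ and all sufficiently small $m$ there is a continuous solution $u$. It satisfies $(u-P\zeta)/P\sigma\to0$ as $\delta\to0$. If $\Lambda(t)=t^p$ with $p<1$, this holds for all $m$.
\item Suppose that $|f(x,t)|\ge q(x)\Lambda(|t|)$ and that \eqref{eq:J} fails. Then there is no solution for any $m$ and any non-zero $\zeta\in L^1(\partial D)$.
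\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $M$ with $|P\zeta|\le\frac12MH(\delta)$, and put $F=q\Lambda(MH(\delta))$. By \eqref{eq:Jc}, $F\in\LV$. By Lemma \ref{l:strip}(a),
\[
GF\lesssim H(\delta)\sum_{j\in\mathbb Z:\ t_j\le\diam D}q_0(t_j)\,\Lambda(CMH(t_j))\,t_jV(t_j)\min\{1,\delta/t_j\}.
\]
So $GF\le C_MH(\delta)$, and $GF/H(\delta)\to0$ as $\delta\to0$ by dominated convergence.

Truncate the second argument of $f$ at $\pm MH(\delta(x))$ and apply \eqref{eq:schauder}. The resulting solution satisfies $|u-P\zeta|\le mGF$. If $mC_M\le M/2$, then $|u|\le MH(\delta)$, and the truncation has no effect. For $\Lambda(t)=t^p$ we can take $C_M=CM^p$. When $p<1$, any $m$ is then allowed by taking $M$ large.

(b) If a solution exists, Theorem \ref{t:wiener}(b) shows that $\zeta^+$ and $\zeta^-$ are good for the weight $mq$. This contradicts Theorem \ref{t:wolff}(a).
\end{proof}

If $\zeta$ is continuous, then $P\zeta/P\sigma\to\zeta$ at the boundary by \cite[Proposition 6.1]{BW}. So the solution in (a) attains $\zeta$ pointwise.

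\subsubsection*{Power nonlinearities for the interpolated fractional Laplacian}

Let $\Lo=\INTFR$, $q=\delta^\theta$ and $\Lambda(t)=t^p$, where $\theta\in\R$ and $p>0$. Then
\[
V(t)\asymp t^{\beta/2},\qquad\Phi(t)\asymp t^{\alpha\beta/2},\qquad H(t)\asymp t^{-\varkappa},\qquad\varkappa=1+\tfrac\beta2-\tfrac{\alpha\beta}2.
\]
With the notation \eqref{eq:exponents}, condition \eqref{eq:J} reads $p<p^*$. For $p>1$ put $p'=p/(p-1)$ and
\[
s=\frac{\varkappa(p^*-p)}{p}=\frac{2+\beta+2\theta}{2p}-\varkappa.
\]
For $s>0$, let $C_{s,p'}$ be the Bessel capacity on $\R^{d-1}$. A subset of $\partial D$ is \emph{$C_{s,p'}$-null} if its images in the charts of a finite $C^{1,1}$ atlas have zero capacity.

\begin{thm}\label{t:frac}
\begin{enumerate}[label=(\alph*)]
\item For every $p>0$, a non-zero $\zeta\in L^1(\partial D)$ is good if and only if $p<p^*$. A Dirac mass is good if and only if $p<p_0$.
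\item Let $p>1$, and let $\zeta$ be a signed measure on $\partial D$.
\begin{enumerate}[label=(\roman*)]
\item If $p<p_0$, then $\zeta$ is good.
\item If $p_0\le p<p^*$, then $\zeta$ is good if and only if $|\zeta|$ vanishes on all $C_{s,p'}$-null sets.
\item If $p\ge p^*$, then $\zeta$ is good if and only if $\zeta=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(a) The first claim is Theorem \ref{t:wolff}(a). Let $\zeta$ be the Dirac mass at $z$, and put $r=|x-z|$. Then $h\asymp\delta^{\beta/2}r^{-d-\beta+\alpha\beta/2}$. Hence
\[
q\,\Phi(\delta)\,h^{p-1}\asymp r^{e}(\delta/r)^{e'},\qquad e=(d-1+\varkappa)(p_0-p),\quad e'=\theta+\tfrac{\alpha\beta}2+(p-1)\tfrac\beta2.
\]
If $e\le0$, then \eqref{eq:ray} fails, so $\zeta$ is not good.

If $e>0$, choose $\varepsilon\in(0,1)$ with $\varepsilon|e'|<1$. We have $\min\{1,X\}\le X^\varepsilon$ for $X\ge0$, and $V(\delta)P(x,z)/\Phi(\delta)\asymp N(r)/\omega(\delta)\le r^{-d}$. By \eqref{eq:geom},
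\[
\II_1\zeta(z)\lesssim\int_Dr^{\varepsilon e-d}(\delta/r)^{\varepsilon e'}\,dx<\infty.
\]

(b) By Corollary \ref{c:band} we may assume that $\zeta\ge0$. We apply Theorem \ref{t:wolff}(b), where now
\[
\WW\zeta(z)\asymp\int_0^1\Big(\frac{\zeta(B(z,t))}{t^{d-1-sp'}}\Big)^{p-1}\frac{dt}t.
\]
If $p<p_0$, then $sp'>d-1$ and this integral is bounded. If $p\ge p^*$, then $s\le0$. Differentiating $\sigma$ with respect to $\zeta$ gives $\liminf_{t\to0}t^{1-d}\zeta(B(z,t))>0$ for $\zeta$-a.e. $z$. So in this case $\WW\zeta=\infty$ $\zeta$-a.e.

In the remaining case, $0<sp'\le d-1$. Convergence of the integral depends only on small $t$ and is preserved by bi-Lipschitz maps. So we may work in a chart, with a measure $\nu$ on $\R^{d-1}$. The integral is then the Wolff potential $\mathbf W\nu$. With $\mathcal G_s$ the Bessel kernel, \cite[Theorem 4.5.2 and Proposition 6.3.12]{AH} give
\[
\|\mathcal G_s*\nu\|_{L^p}^p\lesssim\int\mathbf W\nu\,d\nu,\qquad C_{s,p'}(\{\mathbf W\nu>n\})\lesssim n^{1-p'}\|\nu\|.
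\]
By the second estimate, $\{\mathbf W\nu=\infty\}$ has zero capacity. So $\mathbf W\nu<\infty$ $\nu$-a.e. whenever $\nu$ vanishes on sets of zero capacity.

Conversely, suppose that $\mathbf W\nu<\infty$ $\nu$-a.e. Let $\nu_n$ be the restriction of $\nu$ to $\{\mathbf W\nu\le n\}$. The first estimate gives $\mathcal G_s*\nu_n\in L^p$. By H\"older's inequality, $\nu_n(A)\le\|\mathcal G_s*\nu_n\|_{L^p}\,C_{s,p'}(A)^{1/p'}$ for every $A$. Since $\nu_n\uparrow\nu$, the measure $\nu$ vanishes on sets of zero capacity.
\end{proof}

\begin{rem}
If $\theta<-\alpha\beta/2$, then $p^*<p_0<1$. For positive $p\in[p^*,p_0)$, Dirac masses are good although no non-zero integrable datum is.

In particular, take $\theta=-1-(1+p)\beta/2$ and $0<p<2(d-1)/(2d+2\beta-\alpha\beta)$. Then $p<p_0$, so Dirac masses are good. But $P\zeta\gtrsim\|\zeta\|\delta^{\beta/2}$, so \eqref{eq:BW} fails for every non-zero measure. For a Dirac mass, the integral $\II_1\zeta$ without the minimum is the one in \eqref{eq:BW}. Thus the minimum in Theorem \ref{t:integral} cannot be removed, and the hypothesis on $\Lambda(s)/s$ in Theorem \ref{t:wolff}(b) cannot be dropped.
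\end{rem}

\end{document}
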